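# A two-vector proof of the universal eigenvalue bound for 2-positive trace-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vom Ende, Chruściński, Kimura and Muratore-Ginanneschi proved that every eigenvalue $\lambda$ of a 2-positive trace-preserving map $\Phi$ on $d\times d$ matrices satisfies $\operatorname{Tr}\Phi\le d\operatorname{Re}\lambda+d^2-d$. We give a short proof from the definitions, by choosing two points at maximal distance in the numerical range of a left eigenvector. The proof treats real and non-real eigenvalues alike. It needs no invariant state, symmetrization, stochastic matrix or approximation. The same argument gives the stronger bound $\operatorname{Tr}\Phi\le(d-2+\sqrt{2+2\operatorname{Re}\lambda})^2$, which is optimal for every value of $\operatorname{Re}\lambda$.

## 1. Introduction

Let $M_d$ be the space of complex $d\times d$ matrices, and write $A\ge0$ if $A$ is positive semidefinite. A linear map $\Phi:M_d\to M_d$ is

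- *positive* if $A\ge0$ implies $\Phi(A)\ge0$;
- *2-positive* if $[A_{ij}]_{i,j=1}^2\ge0$ implies $[\Phi(A_{ij})]_{i,j=1}^2\ge0$, where $A_{ij}\in M_d$ (such a map is positive);
- *trace-preserving* if $\operatorname{tr}\Phi(A)=\operatorname{tr}A$ for all $A$.

We write $\operatorname{Tr}\Phi$ for the trace of $\Phi$ as an operator on $M_d$, and $m(\Phi)$ for the smallest real part of an eigenvalue of $\Phi$.

**Theorem 1** (vom Ende, Chruściński, Kimura, Muratore-Ginanneschi [1, Theorem 1]). *If $\Phi:M_d\to M_d$ is 2-positive and trace-preserving, then*

$$
\operatorname{Tr}\Phi\le d\,m(\Phi)+d^2-d. \tag{1}
$$

### Previous proofs

Theorem 1 implies that each relaxation rate of a quantum Markov semigroup is at most $1/d$ times the sum of all the rates. Kimura [2] proved this for $d=2$. The general case was conjectured in [3] and proved in [4] using Lyapunov exponents. An algebraic proof, valid for 2-positive semigroups, is given in [5] and follows the same plan as [1]. Tanninen [6] recently extended (1) to maps that do not preserve the trace, using Theorem 1 as a black box.

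To my knowledge, the simplest existing proof of Theorem 1 is the one in [1]. It has four parts.

**(a)** In any orthonormal basis, 2-positivity gives $\operatorname{Tr}\Phi\le d\operatorname{tr}T$, where $T$ is the stochastic matrix with entries $T_{jk}=e_j^*\Phi(e_ke_k^*)e_j$.

**(b)** If $m(\Phi)$ is itself an eigenvalue, one diagonalizes a Hermitian eigenvector. In that basis $m(\Phi)$ is an eigenvalue of $T$, and the spectral bound for stochastic matrices controls the other eigenvalues of $T$.

**(c)** If $\Phi$ has a positive definite fixed point, one uses it to define a weighted inner product. The adjoint of $\Phi$ for this inner product is shown to be 2-positive and trace-preserving, with the same trace as $\Phi$. One applies (b) to the average of the two maps, and returns to $\Phi$ by the Bendixson–Hirsch inequality.

**(d)** The general case follows by perturbing $\Phi$, using the existence of invariant states and the continuity of the spectrum.

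### What is new

We keep the short computation (a), which is proved in full below. We replace all of (b), (c) and (d) by one elementary observation:

> For every eigenvalue $\lambda$ of a positive trace-preserving map $\Phi$ on $M_d$, $d\ge2$, there are orthonormal vectors $u,v$ with
> $$u^*\Phi(uu^*)u+v^*\Phi(vv^*)v\le1+\operatorname{Re}\lambda .$$

This also settles a point left open in [1]. After their Lemma 1, the authors note that it would suffice to find a basis with $\operatorname{tr}T\le m(\Phi)+d-1$. They add that it is unclear how to do this for all $\Phi$, or whether it is possible. When $\operatorname{Re}\lambda=m(\Phi)$, every orthonormal basis containing $u$ and $v$ has this property.

Section 2 contains the whole proof of Theorem 1. Section 3 uses the same argument to find the best possible upper bound on $\operatorname{Tr}\Phi$ in terms of $m(\Phi)$, which also appears to be new. It then recovers the bound on relaxation rates.

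## 2. Proof of Theorem 1

For $d=1$ the map is the identity and (1) is trivial. Let $d\ge2$, and let $\lambda$ be any eigenvalue of $\Phi$. For a unit vector $w\in\mathbb C^d$ put

$$
p(w)=w^*\Phi(ww^*)w .
$$

Since $\Phi(ww^*)$ is positive semidefinite with trace one, $0\le p(w)\le1$.

**Step 1.** *There are orthonormal vectors $u,v$ with*

$$
p(u)+p(v)\le1+\operatorname{Re}\lambda. \tag{2}
$$

If $\lambda=1$, any orthonormal pair will do. Otherwise take a left eigenvector of $\Phi$, that is, a matrix $X\ne0$ with

$$
\operatorname{tr}\big(X\Phi(Y)\big)=\lambda\operatorname{tr}(XY)\qquad\text{for all }Y\in M_d .
$$

Since $\Phi$ preserves the trace and $\lambda\ne1$, the matrix $X$ is not a multiple of $I$. So $w^*Xw$ is not constant on the unit sphere. Choose unit vectors $u,v$ that maximize $|u^*Xu-v^*Xv|$, and multiply $X$ by a complex scalar so that

$$
u^*Xu-v^*Xv=1 .
$$

Put $H=\frac12(X+X^*)-\operatorname{Re}(v^*Xv)\,I$. By maximality, every unit vector $w$ satisfies

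$$
w^*Hw=\operatorname{Re}(w^*Xw-v^*Xv)\le1,\qquad
1-w^*Hw=\operatorname{Re}(u^*Xu-w^*Xw)\le1 .
$$

Thus $0\le H\le I$. As $u^*Hu=1$ and $v^*Hv=0$, this forces $Hu=u$ and $Hv=0$. Hence $u\perp v$, and diagonalizing $H$ in an orthonormal basis containing $u,v$ shows that

$$
uu^*\le H\le I-vv^*. \tag{3}
$$

Now take $Y=uu^*-vv^*$. Then $\operatorname{tr}(XY)=1$, and $\Phi(Y)$ is Hermitian and traceless. Therefore

$$
\operatorname{Re}\lambda=\operatorname{Re}\operatorname{tr}\big(X\Phi(Y)\big)
=\operatorname{tr}\big(H\Phi(uu^*)\big)-\operatorname{tr}\big(H\Phi(vv^*)\big)
\ \ge\ p(u)-\big(1-p(v)\big).
$$

The inequality follows from (3), because $\Phi(uu^*)$ and $\Phi(vv^*)$ are positive semidefinite with trace one. This proves (2).

**Step 2.** Extend $e_1=u$, $e_2=v$ to an orthonormal basis $e_1,\dots,e_d$, and put $a_{jk}=e_j^*\Phi(e_je_k^*)e_k$. These numbers are the diagonal entries of $\Phi$ in the basis $\{e_je_k^*\}$ of $M_d$, so $\operatorname{Tr}\Phi=\sum_{j,k}a_{jk}$.

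Applying 2-positivity to the block matrix $\binom{e_j}{e_k}\binom{e_j}{e_k}^{*}\ge0$ gives

$$
0\le
\begin{pmatrix}e_j\\-e_k\end{pmatrix}^{*}
\begin{pmatrix}\Phi(e_je_j^*)&\Phi(e_je_k^*)\\ \Phi(e_ke_j^*)&\Phi(e_ke_k^*)\end{pmatrix}
\begin{pmatrix}e_j\\-e_k\end{pmatrix}
=p(e_j)+p(e_k)-a_{jk}-a_{kj}. \tag{4}
$$

Sum over all $j,k$ and divide by two. Using (2), and $p(e_j)\le1$ for $j\ge3$, we obtain

$$
\operatorname{Tr}\Phi\le d\sum_{j=1}^d p(e_j)\le d\big((1+\operatorname{Re}\lambda)+(d-2)\big)=d\operatorname{Re}\lambda+d^2-d .
$$

Since $\lambda$ was an arbitrary eigenvalue, (1) follows. $\qquad\blacksquare$

## 3. Two consequences

### The optimal bound

Inequality (4) bounds $\operatorname{Re}a_{jk}$ by the arithmetic mean of $p(e_j)$ and $p(e_k)$. Using the geometric mean instead gives the exact extremal value of the trace.

**Theorem 2.** *Let $d\ge2$, and let $\Phi:M_d\to M_d$ be 2-positive and trace-preserving. Then $m(\Phi)\in[-1,1]$ and*

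$$
\operatorname{Tr}\Phi\le\Big(d-2+\sqrt{2+2m(\Phi)}\Big)^2. \tag{5}
$$

*For every $m\in[-1,1]$, equality holds for some completely positive trace-preserving map with $m(\Phi)=m$.*

*Proof.* Trace preservation says that $I$ is a left eigenvector with eigenvalue $1$, so $m(\Phi)\le1$. Choose $\lambda$ with $\operatorname{Re}\lambda=m(\Phi)$ and keep the notation of Section 2. Inequality (2) gives $m(\Phi)\ge-1$.

Test the block matrix in (4) on the vectors $\binom{\alpha e_j}{\beta e_k}$ with $\alpha,\beta\in\mathbb C$. This shows that

$$
\begin{pmatrix}p(e_j)&a_{jk}\\ a_{kj}&p(e_k)\end{pmatrix}\ge0,
\qquad\text{so}\qquad |a_{jk}|\le\sqrt{p(e_j)p(e_k)} .
$$

Summing over $j,k$, and using $\sqrt x+\sqrt y\le\sqrt{2(x+y)}$, we get

$$
\operatorname{Tr}\Phi\le\Big(\sum_{j=1}^d\sqrt{p(e_j)}\Big)^2
\le\Big(d-2+\sqrt{2\big(p(u)+p(v)\big)}\Big)^2 .
$$

Now (2) gives (5).

For equality we use the unitary maps of [1, Example 2]. Write $m=\cos2\theta$ with $0\le\theta\le\pi/2$, and let

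$$
\Phi(Y)=UYU^*,\qquad U=\operatorname{diag}(e^{i\theta},e^{-i\theta},1,\dots,1).
$$

The eigenvalues of $\Phi$ are the $d^2$ numbers $U_{jj}\overline{U_{kk}}$. They lie in $\{1,e^{\pm i\theta},e^{\pm2i\theta}\}$ and include $e^{2i\theta}$, so $m(\Phi)=m$. Their sum is

$$
|\operatorname{tr}U|^2=(d-2+2\cos\theta)^2=\big(d-2+\sqrt{2+2m}\big)^2. \qquad\blacksquare
$$

To compare the two bounds, put $m=m(\Phi)$ and $s=\sqrt{2+2m}$. Then

$$
(dm+d^2-d)-(d-2+s)^2=\tfrac12(d-2)(2-s)^2 .
$$

So (5) coincides with (1) when $d=2$. It is strictly stronger whenever $d\ge3$ and $m(\Phi)<1$.

### Relaxation rates

The generator form of Theorem 1 follows by differentiation, as in [1]. Fixing one eigenvalue avoids any appeal to continuity of the spectrum.

**Corollary 3** ([1, Theorem 2]). *Let $L:M_d\to M_d$ be linear, and suppose that $e^{tL}$ is 2-positive and trace-preserving for all $t\ge0$. Then $\operatorname{Tr}L\le d\,m(L)$. Equivalently, if $\mu_1,\dots,\mu_{d^2}$ are the eigenvalues of $L$, the rates $\Gamma_j=-\operatorname{Re}\mu_j$ satisfy $\Gamma_j\le\frac1d\sum_k\Gamma_k$.*

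*Proof.* Let $\mu$ be an eigenvalue of $L$, so that $e^{t\mu}$ is an eigenvalue of $e^{tL}$. By Theorem 1, the function

$$
g(t)=d\operatorname{Re}e^{t\mu}+d^2-d-\operatorname{Tr}e^{tL}
$$

is real and nonnegative for $t\ge0$. Since $g(0)=0$, we have $0\le g'(0)=d\operatorname{Re}\mu-\operatorname{Tr}L$. In particular $\operatorname{Tr}L$ is real, so it equals $-\sum_k\Gamma_k$. This gives the second form. $\qquad\blacksquare$

## 4. Sources of the ideas

Step 2 is the argument of [1, Lemma 1], and it is the only place where 2-positivity rather than positivity is needed.

Step 1 adapts a classical device for stochastic matrices. One bounds an eigenvalue by comparing the two coordinates of an eigenvector that are farthest apart, as in the theory of Dobrushin's ergodicity coefficient [7]. Gaubert and Qu [8] developed that coefficient for Markov operators on cones, including quantum channels. De Beaudrap and Ramsey [9] studied the diameter of the numerical range as a seminorm, and its behaviour under linear maps. Here the extremal pair is used to bound $\operatorname{Re}\lambda$ from below. The pair is automatically orthogonal, which allows it to be placed in the basis of Step 2.

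The closest argument I know is due to Chruściński, Denisov, Tarnowski and Życzkowski [10, §3.3], who also handle non-real eigenvalues by an extremal choice. They prove a different inequality there: each decay rate of a positive trace-preserving semigroup is at most twice the largest escape rate from a pure state. They choose the phase of a right eigenvector to maximize the trace norm of its Hermitian part. They then use trace-norm duality, a matrix sign function, differentiation in the phase, and a classical rate matrix. Step 1 needs none of these tools, because it works with just two vectors and the matrix inequality (3).

None of the results cited in this paper is assumed in the proofs.
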